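\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\hx}{\hat x}

\begin{document}
\title{\bf Mutual information between the smallest and the largest eigenvalues of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much the $k$ smallest of the $n$ eigenvalues of a
$\beta$-ensemble reveal about the $l$ largest ones. For every $\beta>0$ and
for smooth strictly convex potentials, including the Gaussian and Laguerre
ones, the mutual information between two macroscopic groups is asymptotic to
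$$
\frac18\log\frac{(b-L)(R-a)}{(b-a)(R-L)},
$$
where $[L,a]$ and $[b,R]$ are the parts of the limiting spectrum that the
groups occupy. The answer does not depend on $\beta$, and it depends on the
potential only through a cross-ratio. For the Gaussian ensembles and a class of
analytic potentials it remains valid when the groups touch, where it gives
$\frac18\log n$. We also find the limit law of the likelihood ratio. As an
application, we show that the asymptotic independence of the extreme
eigenvalues extends, in total variation, to two macroscopically separated
groups if and only if one of them has $o(n)$ members.
\end{abstract}

\section{Introduction}

The smallest and the largest eigenvalue of a large random matrix belong to one
strongly interacting system, and yet they are asymptotically independent. For
the Gaussian Unitary Ensemble (GUE) this was proved by Bianchi, Debbah and
Najim \cite{BDN}, and Bornemann \cite{Bor} showed that the correlation is of
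order $n^{-2/3}$. Basor, Chen and Zhang \cite{BCZ} approached the question, for
the GUE and the Laguerre Unitary Ensemble, through the probability that the
whole spectrum lies in an interval. They derived partial differential equations
for a logarithmic derivative of this probability, and found that the edge limits
of these equations are solved by a sum of two Tracy--Widom terms. Independence
for correlated complex Wishart matrices was proved in \cite{HHN}.

These results concern one eigenvalue at each edge. Here we ask how far into the
spectrum the independence extends, and what replaces it when it fails. Central
limit theorems describe the joint law of finitely many linear statistics
\cite{Joh,BLS} or of finitely many eigenvalues \cite{Gus,BMP}. They give only
lower bounds on the dependence between two portions of the spectrum, because
they say nothing about functions of all the microscopic spacings.

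Let $\beta>0$ and let $\la_1<\dots<\la_n$ have the law $\PP$ with density
proportional to
\begin{equation}\label{law}
\prod_{i<j}(\la_j-\la_i)^\beta\prod_{i=1}^n e^{-\frac{\beta n}2V(\la_i)} .
\end{equation}
We assume that $V$ is smooth on an open interval, that $V''>0$, that
$V\to+\infty$ at both ends of the interval, and that the support $[L,R]$ of the
equilibrium density $\rho$ lies inside the interval. Examples are the Gaussian
potential $x^2/2$ and the Laguerre potential $x-\alpha_0\log x$, $\alpha_0>0$,
which corresponds to the scaling in \cite{BCZ}. We speak of the
\emph{analytic case} if $V$ is real analytic on $\R$ and $V''$ lies between two
positive constants. Define $\gamma_i$ by $\int_L^{\gamma_i}\rho=i/n$.

For $k,l\ge1$ with $m:=n-k-l\geq0$ put
$$
X=(\la_1,\dots,\la_k),\qquad Y=(\la_{n-l+1},\dots,\la_n).
$$
With $p_X,p_Y,p_{XY}$ denoting densities, the log-likelihood ratio and the
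mutual information are
$$
\iota_n=\log\frac{p_{XY}(X,Y)}{p_X(X)p_Y(Y)},\qquad I_n(k,l)=\E\,\iota_n .
$$
Finally, for $L<a<b<R$ let
\begin{equation}\label{J}
J(a,b)=\frac18\log\frac{(b-L)(R-a)}{(b-a)(R-L)} .
\end{equation}

\begin{theorem}\label{T1}
Fix $\beta,\delta,\tau>0$. As $n\to\infty$,
\begin{equation}\label{main}
I_n(k,l)=(1+o(1))\,J(\gamma_k,\gamma_{n-l+1}),
\end{equation}
uniformly for $k,l\ge\delta n$ and $m\ge n^\tau$. In the analytic case
\eqref{main} holds uniformly for $k,l\geq\delta n$ and all $m\ge0$. In
particular, in that case $I_n(k,n-k)\sim\frac18\log n$.
\end{theorem}

For instance, the lowest and the highest quarter of the spectrum of a Gaussian
$\beta$-ensemble share about $0.025$ nats in the limit, whatever the value of
$\beta$.

Let $d_n$ be the total variation distance between the law of $(X,Y)$ and the
product of its marginals. With $\Pi(x)=|(x-L)(x-a)(x-b)(x-R)|$, set
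\begin{equation}\label{kappa}
T=\pi\,\frac{\int_a^b\Pi^{-1/2}\,dx}{\int_L^a\Pi^{-1/2}\,dx},\qquad
\kappa_j=\frac1{\cosh\big((j-\frac12)T\big)},\quad j\ge1 .
\end{equation}

\begin{theorem}\label{T2}
Let $k/n\to p<1$ and $l/n\to q<1$.
\begin{enumerate}
\item[(i)] If $pq=0$, then $I_n(k,l)\to0$ and $d_n\to0$.
\item[(ii)] If $pq>0$ and $p+q<1$, let $a=\lim\gamma_k$ and
$b=\lim\gamma_{n-l+1}$. Then $\iota_n$ converges in law to
$$
\iota=J(a,b)+\sum_{j\ge1}\kappa_j\zeta_j\zeta_j',
$$
where the $\zeta_j,\zeta_j'$ are independent standard Gaussians, and
$d_n\to\E(1-e^{-\iota})_+\in(0,1)$.
\item[(iii)] If $p+q=1$, then $d_n\to1$.
\end{enumerate}
\end{theorem}

The case $k=l=1$ of (i) is the independence of the extreme eigenvalues. More
generally, the $o(n)$ smallest eigenvalues are asymptotically independent of the
entire upper $99$ percent of the spectrum.

The coefficient $\frac18$ has a history in physics. Alcaraz and Rajabpour
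\cite{AR} conjectured from numerical data that the Shannon mutual information
between complementary arcs of a critical quantum chain of central charge $c$
grows logarithmically, with coefficient $c/8$ per cut. St\'ephan \cite{Ste}
supported this for free bosons, $c=1$, by field-theoretic arguments. For
quadratic $V$ the density \eqref{law} is the squared ground state of the Calogero
model, and the last assertion of Theorem~\ref{T1} proves the counterpart of this
prediction for labelled particles, at every coupling.

Our main tool is an entropy inequality for two log-gases with different boundary
conditions. We couple them by the triangular map of Knothe \cite{Kno} and
exchange their particles gradually across the region between the two groups, in
a way that preserves the order. It follows that each group influences the other,
up to a small relative entropy, only through finitely many linear statistics.
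The rest is a Gaussian computation. The argument is a localized form of McCann's
displacement convexity \cite{McC}, arranged like the Caccioppoli inequality of
elliptic theory. Displacement convexity was applied to the infinite log-gas by
Erbar, Huesmann and Lebl\'e \cite{EHL}. For local observables, insensitivity to
boundary conditions and decay of correlations were obtained from the
Helffer--Sj\"ostrand representation by Erd\H os and Yau \cite{EY} and, for Riesz
gases, by Boursier \cite{Bou}.

Section 2 collects the results that we quote. Section 3 proves the entropy
inequality. Section 4 treats separated groups and proves Theorem~\ref{T2}.
Section 5 treats neighbouring groups and completes the proof of
Theorem~\ref{T1}.

\section{Preliminaries}

Fix $\delta>0$. Constants $c,C>0$ depend only on $\beta,V,\delta$ unless stated
otherwise, and $n$ is large. A label $i$ is a \emph{bulk} label if
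$\delta n/4\le i\le n-\delta n/4$. The density $\rho$ is bounded, it is smooth
and positive on $(L,R)$, and there
\begin{equation}\label{eq}
\tfrac12V'(x)=\mathrm{p.v.}\!\int\frac{\rho(y)\,dy}{x-y}.
\end{equation}
The density \eqref{law} is log-concave. By Pr\'ekopa's theorem, so are its
marginals and linear images, also after conditioning on some coordinates or on
a convex set.

\begin{lemma}[{\cite[Theorem 2.4]{BEY}, \cite{BMP}}]\label{rig}
For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $n$ and all $i$,
$$
\PP\big(|\la_i-\gamma_i|>n^{-2/3+\epsilon}\min(i,n+1-i)^{-1/3}\big)\le e^{-n^{c_\epsilon}} .
$$
In the analytic case, $\PP(|\la_i-\gamma_i|>C\log n/n)\le\frac14$ for every bulk
label $i$.
\end{lemma}

\begin{lemma}[\cite{Joh,BLS}]\label{clt}
Let $f$ be smooth and compactly supported, and write
$f(\frac{R+L}2+\frac{R-L}2\cos t)=\sum_{j\geq0} f_j\cos jt$. Then
$\sum_if(\la_i)-n\int f\rho$ converges in law to a Gaussian variable with variance
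$\frac1{2\beta}\sum_jjf_j^2$.
\end{lemma}

These results are stated in the literature for potentials on $\R$. To apply them,
change $V$ outside a neighbourhood of $[L,R]$ into a smooth function on $\R$
with $V''$ between two positive constants. The two ensembles coincide when
conditioned to stay in the neighbourhood, and both leave it with probability
$O(e^{-n^c})$. For the modified ensemble this is Lemma~\ref{rig}. For the
original one it then follows from the log-concavity of
$t\mapsto\PP(L-t\le\la_1,\ \la_n\le R+t)$ and the crude bound
$\PP(\max|\la_i|>t)\le e^{Cn^2-cnt}$, used with $t$ of order $n^2$.

By Lemma~\ref{rig} there is $W=W_n$ with $\log n\le W=n^{o(1)}$ such that the box
\begin{equation}\label{box}
\mathcal R=\{|\la_i-\gamma_i|<\ve_i\ \text{for all }i\},\qquad
\ve_i=\begin{cases}W/n,& i\text{ bulk},\\ n^{-3/5},&\text{otherwise},\end{cases}
\end{equation}
has probability at least $1-n^{-10}$. In the analytic case we take
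$W=(\log n)^3$. This is allowed because $\la_i$ is log-concave, so that Borell's
lemma turns the second bound of Lemma~\ref{rig} into an exponential tail on the
scale $\log n/n$. We write $\hP=\PP(\,\cdot\,|\,\mathcal R)$.

We denote relative entropy by $D(\cdot\|\cdot)$, mutual information by
$I(\cdot\,;\cdot)$ and the entropy of a discrete variable by $H$. For their basic
properties see \cite{Pin}. The chain rule gives, for any discrete $M$,
\begin{equation}\label{I1}
|I(X;Y)-I(X;Y|M)|\le H(M).
\end{equation}
If $M$ is a function of $Y$, and $Y,\tilde Y$ are independent copies conditionally
on $M$, then convexity of $D$ gives
\begin{equation}\label{I2}
I(X;Y|M)\le\E\,D\big(P_{X|\tilde Y}\,\|\,P_{X|Y}\big).
\end{equation}

\begin{lemma}\label{cond}
Let $I$ and $\hat I$ be the mutual information of $X$ and $Y$ under $\PP$ and $\hP$.
Then $(1-n^{-10})\hat I-o(1)\le I\le\hat I+o(1)$, uniformly in $k,l$.
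\end{lemma}

\begin{proof}
Let $\epsilon=\PP(\mathcal R^c)$ and let $I^c$ be the mutual information given
$\mathcal R^c$. By \eqref{I1}, $I=(1-\epsilon)\hat I+\epsilon I^c+o(1)$, which
gives the lower bound. If $Z$ has a log-concave density $p$ on $\R^d$, then
$\Var\log p(Z)\le d$ \cite{FMW}. Hence $I<\infty$ and $\Var\iota_n\le9n$. Mutual
information is the least relative entropy with respect to a product measure, so
$$
\epsilon I^c\le\epsilon\log(1/\epsilon)+\E[\iota_n;\mathcal R^c]
\le\epsilon\log(1/\epsilon)+\epsilon I+3\sqrt{n\epsilon}.
$$
This gives the upper bound.
\end{proof}

\section{Studies of conditioned ensembles}

In this section we bound the effect of a change of boundary condition on the
joint law of all the particles that are far from the boundary.

\subsection{Splicing of two log-gases}

Let $K_1,\dots,K_N$ be bounded intervals and let
$U,\tilde U:\R\to\R\cup\{+\infty\}$ be convex. Let $\mu$ be the probability
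density proportional to
$$
\prod_{i<j}(\la_j-\la_i)^\beta\prod_ie^{-U(\la_i)}
\qquad\text{on }\{\la_1<\dots<\la_N,\ \la_i\in K_i\},
$$
and define $\tilde\mu$ in the same way from $\tilde U$. We couple $\la\sim\mu$ and
$\tl\sim\tilde\mu$ by the Knothe map. Thus, given $\la_1,\dots,\la_{i-1}$, the
map $\la_i\mapsto\tl_i$ is the increasing map that carries the conditional law of
$\la_i$ to the conditional law of $\tl_i$ given $\tl_1,\dots,\tl_{i-1}$. These
laws have log-concave densities, so the map is $C^1$ with a derivative $t_i>0$,
and $\mu(\la)=\tilde\mu(\tl)\prod_it_i$. Put $u_i=\tl_i-\la_i$.

Let $\phi:\R\to[0,\pi/2]$ be continuous and let $\chi=\sin^2\phi$. We assume that
$\phi$ does not take both values $0$ and $\pi/2$ on any one $K_i$, and that $U$
and $\tilde U$ are finite on each $K_i$ where $\phi\not\equiv0$. The spliced
configurations are
\begin{equation}\label{splice}
z_i=\la_i+v_i,\qquad\tilde z_i=\tl_i-v_i,\qquad
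v_i=\int_{\la_i}^{\tl_i}\chi(t)\,dt .
\end{equation}
By the mean value theorem, $v_i=u_i\sin^2\theta_i$ with $\theta_i\in\phi(K_i)$.
The two gases are unchanged where $\phi=0$ and exchanged where $\phi=\pi/2$.

\begin{lemma}\label{spl}
Let $\Delta_i=U(z_i)+\tilde U(\tilde z_i)-U(\la_i)-\tilde U(\tl_i)$. Then
\begin{equation}\label{id}
D(\mathrm{law}(z)\|\mu)+D(\mathrm{law}(\tilde z)\|\tilde\mu)
=\E\Big[\sum_i\Delta_i-\sum_i\log Q_{ii}-\beta\sum_{i<j}\log Q_{ij}\Big],
\end{equation}
where the positive variables $Q_{ij}$ satisfy
\begin{align}
Q_{ij}&\ge\min_{0\le s\le1}\cos^2\Big(\phi\big(s\la_i+(1-s)\la_j\big)
-\phi\big(s\tl_i+(1-s)\tl_j\big)\Big),&& i\le j,\label{near}\\
Q_{ij}&\ge1-\frac{|u_iu_j|\,(\theta_i-\theta_j)^2}{(\la_j-\la_i)(\tl_j-\tl_i)},&& i<j.\label{far}
\end{align}
\end{lemma}

\begin{proof}
Both $z_i$ and $\tilde z_i$ lie between $\la_i$ and $\tl_i$, hence in $K_i$. For
$i<j$ write $d=\la_j-\la_i$ and $\tilde d=\tl_j-\tl_i$. Let $g$ and $\tilde g$ be
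the averages of $\chi$ over $[\la_i,\la_j]$ and $[\tl_i,\tl_j]$. Then
\begin{equation}\label{gaps}
z_j-z_i=(1-g)d+\tilde g\tilde d,\qquad
\tilde z_j-\tilde z_i=gd+(1-\tilde g)\tilde d .
\end{equation}
Both are positive by the assumption on $\phi$. The derivatives
$e_i=\partial z_i/\partial\la_i$ and $\tilde e_i=\partial\tilde z_i/\partial\la_i$
are given by the same two expressions with $d=1$, $\tilde d=t_i$,
$g=\chi(\la_i)$, $\tilde g=\chi(\tl_i)$, and are also positive. So
$\la\mapsto z$ and $\la\mapsto\tilde z$ are triangular and injective. Changing
one variable at a time, we see that $z$ has density $\mu(\la)/\prod e_i$ and
$\tilde z$ has density $\tilde\mu(\tl)\prod(t_i/\tilde e_i)$. This proves
\eqref{id} with
$$
Q_{ii}=\frac{e_i\tilde e_i}{t_i},\qquad
Q_{ij}=\frac{(z_j-z_i)(\tilde z_j-\tilde z_i)}{d\tilde d}.
$$
The Cauchy--Schwarz inequality applied to \eqref{gaps} gives
$Q_{ij}^{1/2}\ge\sqrt{g\tilde g}+\sqrt{(1-g)(1-\tilde g)}$. Write $g$ and
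$\tilde g$ as integrals over $s\in[0,1]$. By a second application, the right side
is at least the integral of the cosine in \eqref{near}. This proves
\eqref{near}. Finally,
\begin{align*}
d\tilde d\,(Q_{ij}-1)&=(v_j-v_i)\big((u_j-v_j)-(u_i-v_i)\big)\\
&=(u_j\sin\theta_j\cos\theta_j-u_i\sin\theta_i\cos\theta_i)^2
-u_iu_j\sin^2(\theta_i-\theta_j),
\end{align*}
which gives \eqref{far}.
\end{proof}

The bound \eqref{near} contains no inverse spacing. For this reason no
restriction on $\beta$ will be needed.

\subsection{Derivation of the screening inequality}

Divide the labels into three consecutive blocks $S_0<F<S$, where $S_0$ may be
empty and $S=\{j_0,\dots,n\}$ with $\delta n/2\le j_0\le n-\delta n/2$. We call
$S$ the \emph{source}. Fix the particles in $S_0$, and let $\mu_y$ be the law of
the particles in $F$ under $\hP$ when the source has the value $y$. Choose a
constant $\ell_0>0$ such that all labels with
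$|\gamma_i-\gamma_{j_0}|\le10\ell_0$ are bulk labels. For $i\in F$ set
\begin{equation}\label{xi}
x_i=|\gamma_{j_0}-\gamma_i|,\qquad
\xi_i(y)=\sum_{j\in S}\frac{y_j}{(\gamma_j-\gamma_i)^2},\qquad r=\frac{W^4}n .
\end{equation}

\begin{proposition}\label{screen}
There are constants $\alpha>0$ and $A>4$ with the following property. Let
$W^A/n\le\ell\le\ell_0$, and let $\mu_y'$ be the marginal of $\mu_y$ on the labels
with $x_i\ge2\ell$. Then, for any two values $y,\tilde y$ of the source,
\begin{equation}\label{scr}
D(\mu'_{\tilde y}\|\mu'_y)\le\frac Cn\sum_{i\in F,\ x_i\ge r/2}
x_i\min\Big(1,\frac{x_i}\ell\Big)^{2\alpha}\big(\xi_i(y)-\xi_i(\tilde y)\big)^2+o(1).
\end{equation}
The term $o(1)$ is uniform in all the data. The mirror image statement, with
$S<F<S_0$, also holds.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{spl} with
$$
U(t)=\frac{\beta n}2V(t)-\beta\sum_{j\in S}\log(y_j-t)-\beta\sum_{j\in S_0}\log(t-\la_j),
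$$
and with $\tilde U$ defined from $\tilde y$. For $K_i$ we take the part of
$(\gamma_i-\ve_i,\gamma_i+\ve_i)$ to the right of the particles in $S_0$. Let
$0<\alpha\le\frac12$ and $A=4+2/\alpha$. Define
$$
\omega(x)=\Big(\frac{\min(\max(x,r),\ell)}\ell\Big)^\alpha,\qquad
\phi(t)=\phi_0\,\frac{\omega(\gamma_{j_0}-t)-\omega_*}{1-\omega_*},
$$
where $\phi_0\in\{\pi/4,\pi/2\}$ and $\omega_*=(r/\ell)^\alpha\le W^{-2}$. Put
$$
\hx_i=\max(x_i,r),\qquad\omega_i=\omega(x_i),\qquad
\mathcal E=n\sum_{i\in F}\frac{\omega_i^2u_i^2}{\hx_i}.
$$
We have $\ve_i\le\hx_i/W$. So for $t\in K_i$ the quantities
$\max(\gamma_{j_0}-t,r)$ and $\omega(\gamma_{j_0}-t)$ equal $\hx_i$ and $\omega_i$
up to a factor $1+O(1/W)$. In particular the hypotheses of Lemma~\ref{spl} hold.
Until $\alpha$ is chosen, no constant depends on it.

\emph{The interaction terms.} We claim that, whenever $\hx_i\le\hx_j$ (with $Q$
extended symmetrically),
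\begin{equation}\label{pair}
-\log Q_{ij}\le C\alpha^2(\omega_i^2u_i^2+\omega_j^2u_j^2)\,\hx_i^{-1/2}\hx_j^{-3/2}.
\end{equation}
If $\hx_j\le2\hx_i$, then $|\phi'|\le C\alpha\omega_i/\hx_i$ on the convex hull of
$K_i\cup K_j$. The angle in \eqref{near} is therefore at most
$C\alpha\omega_i(|u_i|+|u_j|)/\hx_i=o(1)$, and \eqref{pair} follows. If
$\hx_j>2\hx_i$, both spacings in \eqref{far} are at least $\hx_j/4$, and
$$
(\theta_i-\theta_j)^2\le C\omega_i\omega_j\sinh^2\Big(\frac\alpha2\log\frac{2\hx_j}{\hx_i}\Big)
\le C\alpha^2\omega_i\omega_j\Big(\frac{\hx_j}{\hx_i}\Big)^{1/2}.
$$
Here we used $\sinh(\alpha s/2)\le2\alpha\sinh(s/4)$ for $s\ge0$. The fraction in
\eqref{far} is then $o(1)$, and \eqref{pair} follows again.

At most $Cns$ labels have $\hx_j\le s$. Summing over dyadic ranges gives
$$
\sum_j\min(\hx_i,\hx_j)^{-1/2}\max(\hx_i,\hx_j)^{-3/2}\le Cn/\hx_i .
$$
So the logarithmic terms in \eqref{id} add up to at most $C_1\alpha^2\mathcal E$.

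\emph{The potential terms.} If $x_i<r/2$, then $\theta_i=0$ and $\Delta_i=0$.
Otherwise at least $cn\hx_i$ source particles lie within distance $3\hx_i$ of each
point of $K_i$, so that $\tilde U''\ge cn/\hx_i$ on $K_i$. Let
$f_i=\sup_{K_i}|U'-\tilde U'|$. Then
\begin{align*}
\Delta_i&=\big[\tilde U(z_i)+\tilde U(\tilde z_i)-\tilde U(\la_i)-\tilde U(\tl_i)\big]
+\int_{\la_i}^{z_i}(U-\tilde U)'\\
&\le-\frac{cn}{\hx_i}\,u_i^2\sin^2\theta_i\cos^2\theta_i+C\omega_i^2|u_i|f_i .
\end{align*}
The last terms add up to at most $C\sqrt{\mathcal E\mathcal F}$, where
$\mathcal F=n^{-1}\sum_{x_i\ge r/2}\hx_i\omega_i^2f_i^2$ is not random.

\emph{Two applications of \eqref{id}.} First take $\phi_0=\pi/4$. Then
$$
\omega_i^2\le C\sin^2\theta_i\cos^2\theta_i+C\omega_*^2\mathbf 1_{x_i\le2\ell}.
$$
Also $n\sum_{x_i\le2\ell}u_i^2/\hx_i\le CW^2\log n\le CW^3$ by \eqref{box}. The
left side of \eqref{id} is nonnegative, so
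$$
0\le(C_1\alpha^2-c_1)\,\E\mathcal E+C/W+C\sqrt{\mathcal F\,\E\mathcal E}
$$
with a constant $c_1>0$. Choose $\alpha$ so that $C_1\alpha^2\le c_1/2$. Then
$\E\mathcal E\le C\mathcal F+C/W$.

Next take $\phi_0=\pi/2$. The coupling, and hence $\mathcal E$, is unchanged. Now
$z_i=\tl_i$ whenever $x_i\ge2\ell$. Passing to marginals in \eqref{id}, we get
$$
D(\mu'_{\tilde y}\|\mu'_y)\le C\,\E\mathcal E+C\mathcal F\le C\mathcal F+C/W .
$$

It remains to linearize $f_i$. Since
$U'-\tilde U'=-\beta\sum_{j\in S}\frac{y_j-\tilde y_j}{(y_j-t)(\tilde y_j-t)}$,
$$
f_i-\beta|\xi_i(y)-\xi_i(\tilde y)|
\le C\sum_{j\in S}\frac{\ve_j(\ve_i+\ve_j)}{(\gamma_j-\gamma_i)^3}
\le\frac{CW^2}{n\hx_i^2}+Cn^{-1/5}.
$$
These errors contribute $O(W^{-4}+n^{-2/5})$ to $\mathcal F$. This proves
\eqref{scr}. The mirror image follows by reflecting $V$.
\end{proof}

\section{Studies of separated groups of eigenvalues}

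We treat two scalings together. In each there is a law $\mu$, two groups $X,Y$,
a unit of length $\sigma$, rescaled positions $s_j$, and four limit points
$L_*<a_*<b_*<R_*$.

In the \emph{global scaling}, $\mu=\hP$, $k/n\to p$ and $l/n\to q$, where
$p,q>\delta/2$ and $p+q<1$. The groups are those of the Introduction, $\sigma=1$
and $s_j=\gamma_j$. The four points are $L$, $\lim\gamma_k$,
$\lim\gamma_{n-l+1}$ and $R$. Constants may depend on $p,q$.

In the \emph{local scaling}, $\delta n\le k\le n-\delta n$ and
$$
N_0:=\lceil W^{A+1}\rceil\le N=o(n).
$$
The particles with labels above $k+2N$ are \emph{frozen} at a value $w=w_n$, and
$\mu=\hP(\,\cdot\,|\,w)$. We take
\begin{gather*}
X=(\la_1,\dots,\la_k),\qquad Y=(\la_{k+N+1},\dots,\la_{k+2N}),\\
\sigma=\gamma_{k+N}-\gamma_k\asymp N/n,\qquad s_j=(\gamma_j-\gamma_k)/\sigma .
\end{gather*}
The four points are $-\infty,0,1,2$. We call $w$ \emph{good} if
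$\PP(\mathcal R^c|w)\le n^{-5}$. Under $\hP$ this fails with probability at most
$2n^{-5}$.

In both scalings we put
\begin{equation}\label{h}
h_n(g)=\frac1\sigma\sum_{j\text{ not frozen}}g(s_j)\,(\la_j-\E_\mu\la_j).
\end{equation}
For large $n$ this is a function of $X$ if $g\in C_c^\infty(L_*,a_*)$, and of $Y$
if $g\in C_c^\infty(b_*,R_*)$.

\subsection{Reduction to finitely many statistics}

We use Proposition~\ref{screen} in two ways. In the first, the source consists of
$Y$ and the frozen particles, and $S_0$ is empty. In the second, which is the
mirror image, the source is $X$ and $S_0$ consists of the frozen particles. We
take $\ell=c\sigma$ with $c$ so small that $\ell\le\ell_0$ and all the labels of
the other group have $x_i\ge2\ell$.

In the global scaling let $d_j^*=1$ and $\|g\|^2=\int_L^Rg^2$. In the local
scaling let $d_j^*=\gamma_{k+2N}-\gamma_j+W/n$ and
$\|g\|^2=\int_{-\infty}^2(2-s)g(s)^2ds$.

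\begin{lemma}\label{var}
In both scalings, and for every $w$, we have, with sums over the labels that are
not frozen,
\begin{equation}\label{V1}
\Var_\mu\Big(\sum_jc_j\la_j\Big)\le\frac Cn\sum_jd_j^*c_j^2 .
\end{equation}
If $g$ is piecewise continuous and $g(s)=O((1+|s|)^{-2})$, then
\begin{equation}\label{V2}
\limsup_{n}\Var_\mu h_n(g)\le C\|g\|^2 .
\end{equation}
For either choice of the source,
\begin{equation}\label{V3}
\Var_\mu\xi_i\le\begin{cases}
Cx_i^{-2}\big(1+\log(\sigma/x_i)\big)^2,& r/2\le x_i\le\sigma,\\
C\sigma^2x_i^{-4},& x_i\ge\sigma .\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By the Brascamp--Lieb inequality \cite{BL}, the variance in \eqref{V1} is at most
$\E_\mu\sup_u\{2\sum c_ju_j-\mathcal B(u)\}$, where
$$
\mathcal B(u)=\beta\sum_{i<j}\frac{(u_i-u_j)^2}{(\la_i-\la_j)^2}
+\frac{\beta n}2\sum_jV''(\la_j)u_j^2
$$
and $u_j=0$ on frozen labels. We have $\mathcal B(u)\ge cn\sum u_j^2/d_j^*$. In
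the global scaling this comes from $V''$. In the local scaling it holds because
at least $cnd_j^*$ frozen particles lie within distance $Cd_j^*$ of $\la_j$. This
proves \eqref{V1}. The bound \eqref{V2} follows by taking Riemann sums, and
\eqref{V3} for $x_i\ge c\sigma$ is also a direct consequence.

For smaller $x_i$ we use a device from \cite{BEY0}. Suppose that $(c_j)$ has sum
zero and is supported on a block of $B\ge W$ consecutive bulk labels. The
particles of the block occupy an interval of length at most $CB/n$. Hence
$\mathcal B(u)\ge c(n^2/B)\sum(u_j-\bar u)^2$, where the sum and the mean $\bar u$
are taken over the block. So $\sum c_j\la_j$ has standard deviation at most
$C(B/n)\max|c_j|$.

Let $S_B$ consist of the $B$ labels of the source nearest to $F$, where $B$ is a
power of two with $nx_i\le B\le cn\sigma$. The difference between the means of
$\la_j$ over $S_B$ and over $S_{2B}$ has standard deviation at most $C/n$. By
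\eqref{V1}, so has the mean over the largest of these blocks. Thus any
combination supported on $S_B$ has standard deviation at most
$$
C\,\frac Bn\Big(1+\log\frac{n\sigma}B\Big)\max_j|c_j| .
$$
Split $\xi_i$ into its parts on the smallest block, on the sets
$S_{2B}\setminus S_B$, and beyond the largest block. On the part indexed by $B$
the coefficients are $O((n/B)^2)$. The last part has variance $O(\sigma^{-2})$ by
\eqref{V1}. Adding the standard deviations proves \eqref{V3}.
\end{proof}

A \emph{summary} of $Y$ is specified by finitely many nonzero functions
$g\in C_c^\infty(b_*,R_*)$ and a partition of $\R$ into finitely many intervals,
all independent of $n$. Its value is the list of the intervals that contain the
numbers $h_n(g)$. Summaries of $X$ are defined in the same way with
$C_c^\infty(L_*,a_*)$.

\begin{lemma}\label{red}
We have $I_\mu(X;Y)\le C$, uniformly in $w$. For every $\epsilon>0$ there are
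summaries $M'$ of $X$ and $M$ of $Y$ such that
$$
\limsup_n\big(I_\mu(X;Y)-I_\mu(M';M)\big)\le\epsilon .
$$
\end{lemma}

\begin{proof}
For any function $M$ of $Y$, \eqref{I2} and \eqref{scr} give
\begin{equation}\label{sum}
I_\mu(X;Y|M)\le\frac Cn\sum_{x_i\ge r/2}x_i\min\Big(1,\frac{x_i}\sigma\Big)^{2\alpha}
\E_\mu\Var_\mu(\xi_i|M)+o(1).
\end{equation}
For constant $M$, \eqref{V3} shows that the right side is bounded. For any $M$,
it shows that the labels with $x_i/\sigma\notin[\eta,1/\eta]$ contribute at most
$$
C\int_0^\eta s^{2\alpha-1}(1+|\log s|)^2ds+C\eta^2+o(1).
$$
We fix $\eta$ so that this is small.

For the other labels, let $g_s(t)=(t-s)^{-2}\mathbf 1_{(b_*,R_*)}(t)$. By
\eqref{V1}, the variance of $\sigma\xi_i-h_n(g_{s_i})$ is $o(1)$ uniformly,
because only $o(n\sigma)$ labels are counted differently. For $s,s'$ in the
relevant compact range, \eqref{V1} also gives
$\Var_\mu h_n(g_s-g_{s'})\le C_\eta|s-s'|^2$. Each $g_s$ can be approximated in
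$\|\cdot\|$ by functions in $C_c^\infty(b_*,R_*)$. So by \eqref{V2}, for any
$\epsilon'>0$ there is a finite family of such functions with the following
property: for large $n$, each of our labels satisfies
$\Var_\mu(\sigma\xi_i-h_n(g))\le\epsilon'$ for some $g$ in the family.

The variables $h_n(g)$ are centered and log-concave with bounded variance, so
their fourth moments are bounded. A suitable finite partition therefore gives a
summary $M$ with $\E_\mu\Var_\mu(h_n(g)|M)\le\epsilon'$ for every $g$ in the
family. Our labels then contribute at most $C\epsilon'/\eta^2$ to \eqref{sum}.

Hence we can arrange $\limsup I_\mu(X;Y|M)\le\epsilon/2$. The mirror image
argument gives $M'$ with $\limsup I_\mu(X;Y|M')\le\epsilon/2$. Finally,
\begin{align*}
I(X;Y)-I(M';M)&=I(X;Y|M)+I(X;M|M')\\
&\le I(X;Y|M)+I(X;Y|M').\qedhere
\end{align*}
\end{proof}

\subsection{The Gaussian limit}

Given $g$, consider the functions on the upper half-plane whose boundary values
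on $(L_*,R_*)$ have derivative $g$. Let $F_g$ be the one with the least Dirichlet
integral, and let $\mathcal D(g)=\int|\nabla F_g|^2$. The function $F_g$ is
defined up to a constant. It is harmonic, and its normal derivative vanishes on
$\R\setminus[L_*,R_*]$.

\begin{lemma}\label{gauss}
In the global scaling, and in the local scaling with good $w$, the variables
$h_n(g)$, $g\in C_c^\infty(L_*,R_*)$, converge jointly in law to a centered Gaussian
field $h$ with $\Var h(g)=\mathcal D(g)/(\pi\beta)$.
\end{lemma}

\begin{proof}
By linearity it is enough to treat one $g$. Since $h_n(g)$ is centered with
bounded variance, it is also enough to prove convergence to a Gaussian of the
stated variance after adding constants.

In the global scaling let $f'=g$ near $[L,R]$. On $\mathcal R$ we have
$\sum f(\la_j)=\mathrm{const}+h_n(g)+O(n^{-1/5})$. The Joukowski map gives
$\mathcal D(g)=\frac\pi2\sum jf_j^2$, so Lemma~\ref{clt} applies.

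In the local scaling we use the loop equation method of \cite{Joh},
conditionally on $w$. For $\psi\in C_c^\infty(-\infty,2)$ define
$$
\mathcal H\psi(s)=\mathrm{p.v.}\!\int\frac{\psi(t)\,dt}{s-t},\qquad
\Lambda\psi(s)=(\mathcal H\psi)'(s)=\mathrm{p.v.}\!\int_\R\frac{\psi(s)-\psi(t)}{(s-t)^2}\,dt .
$$
Set
$$
\Psi(x)=\frac{\psi((x-\gamma_k)/\sigma)}{\rho(x)},\qquad
f(x)=\mathcal H\psi\Big(\frac{x-\gamma_k}\sigma\Big),
$$
and let $\nu=\sum_{j=1}^n\delta_{\la_j}-n\rho$ and $Z=\int f\,d\nu$. The flow of
the vector field $\Psi/n$ preserves the order of the particles and fixes the
frozen ones. Changing variables along it under $\PP(\,\cdot\,|w)$ gives
\begin{equation}\label{loop}
\E\big[\Theta e^{itZ}\,\big|\,w\big]
=it\,\E\Big[e^{itZ}\,\frac1n\sum_j(\Psi f')(\la_j)\,\Big|\,w\Big].
\end{equation}
Here, with $\Psi[x,y]=(\Psi(x)-\Psi(y))/(x-y)$ and by \eqref{eq},
\begin{align*}
\Theta&=\frac\beta2\sum_j(V'\Psi)(\la_j)-\frac\beta n\sum_{i<j}\Psi[\la_i,\la_j]-\frac1n\sum_j\Psi'(\la_j)\\
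&=\beta Z-\frac\beta{2n}\iint\Psi[x,y]\,d\nu\,d\nu+\frac{\beta-2}{2n}\sum_j\Psi'(\la_j).
\end{align*}
On $\mathcal R$ the distribution function of $\nu$ is $O(W)$ in a fixed
neighbourhood of $\gamma_k$ and $O(n^{2/5})$ elsewhere. Integrating by parts, we
find that the double integral is $O(W^2/\sigma+Wn^{2/5})=o(n)$. Similarly,
$$
\frac1n\sum_j\Psi'(\la_j)=O\Big(\sigma+\frac W{n\sigma}\Big),\qquad
\frac1n\sum_j(\Psi f')(\la_j)=\int\psi\Lambda\psi+O\Big(\frac W{n\sigma}\Big).
$$
Off $\mathcal R$ all the terms in \eqref{loop} are $O(n^2)$, which is negligible
because $w$ is good. So the characteristic function $\Phi$ of $Z$ satisfies
$\beta\Phi'(t)=-t\Phi(t)\int\psi\Lambda\psi+o(1)$, locally uniformly. Thus $Z$ is
asymptotically Gaussian with variance $\beta^{-1}\int\psi\Lambda\psi$, under
$\PP(\,\cdot\,|w)$ and hence under $\mu$. By Taylor's formula,
$Z=\mathrm{const}+h_n(\Lambda\psi)+o(1)$ on $\mathcal R$.

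The function $\int\psi(t)(z-t)^{-1}dt$ has boundary values
$\mathcal H\psi-i\pi\psi$. Its real part is therefore $F_{\Lambda\psi}$, and
$\mathcal D(\Lambda\psi)=\pi\int\psi\Lambda\psi$. This proves the assertion for
$g=\Lambda\psi$.

These functions are dense for the norm $\|\cdot\|$. Indeed, in the variable
$v=\log(2-s)$ we have $\|g\|=\|(2-s)g\|_{L^2(dv)}$ and
$$
(2-s)\Lambda\psi=\psi(v)+\mathrm{p.v.}\!\int_\R\frac{\psi(v)-\psi(v')}{4\sinh^2((v-v')/2)}\,dv' .
$$
This is a Fourier multiplier whose symbol is at least $1$ and grows at most
linearly, so it maps $C_c^\infty$ onto a dense subspace of $L^2$. By \eqref{V2}
and Fatou's lemma, $\mathcal D(\Lambda\psi)\le C\|\Lambda\psi\|^2$. Hence, if
$\Lambda\psi\to g$ in norm, the functions $F_{\Lambda\psi}$ converge in the
Dirichlet norm. The limit satisfies the boundary conditions that determine $F_g$,
so $\mathcal D(\Lambda\psi)\to\mathcal D(g)$. Now \eqref{V2} extends the
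convergence in law to $g$.
\end{proof}

\subsection{Derivation of the cross-ratio formula}

Let $J_*$, $T$ and $\kappa_j$ be given by \eqref{J} and \eqref{kappa} for the
points $L_*,a_*,b_*,R_*$. In the local scaling they are understood as limits for
$L_*\to-\infty$, so that $J_*=\frac18\log2$.

\begin{lemma}\label{can}
The restrictions of $h$ to $(L_*,a_*)$ and $(b_*,R_*)$ have canonical correlations
$\kappa_1,\kappa_2,\dots$ and mutual information $J_*$. Their log-likelihood ratio
has the law of $J_*+\sum_j\kappa_j\zeta_j\zeta_j'$.
\end{lemma}

\begin{proof}
The Schwarz--Christoffel map sends the upper half-plane to the rectangle
$\{0<u<T,\ 0<v<\pi\}$. The intervals $(L_*,a_*)$, $(a_*,b_*)$ and $(b_*,R_*)$ go
to the left, bottom and right sides, and Dirichlet integrals are preserved.

If $g\in C_c^\infty(L_*,a_*)$, we may normalize $F_g$ to vanish on the bottom and
right sides. Its normal derivative vanishes on the top. On the left side it is an
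arbitrary smooth function that is zero near $v=0$ and constant near $v=\pi$. Such
functions are dense in $\{f\in H^1(0,\pi):f(0)=0\}$, and the $H^1$ norm dominates
the Dirichlet norm of the extension. Hence the closed span of these $F_g$ is the
closed span of the functions
$$
E_j=\sinh(\nu_j(T-u))\sin(\nu_jv),\qquad\nu_j=j-\tfrac12,\quad j\ge1 .
$$
For $(b_*,R_*)$ we obtain in the same way $E_j'=\sinh(\nu_ju)\sin(\nu_jv)$.
Functions with different indices are orthogonal, and Green's formula gives
\begin{gather*}
\int|\nabla E_j|^2=\int|\nabla E'_j|^2=\frac\pi2\nu_j\sinh(\nu_jT)\cosh(\nu_jT),\\
\int\nabla E_j\cdot\nabla E_j'=-\frac\pi2\nu_j\sinh(\nu_jT).
\end{gather*}
So the two restrictions are generated by independent Gaussian pairs with
correlations $-\kappa_j$. Diagonalizing one pair shows that its log-likelihood
ratio has the law of $-\frac12\log(1-\kappa_j^2)+\kappa_j\zeta_j\zeta_j'$. The
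mutual information is therefore
$$
-\frac12\sum_{j\ge1}\log(1-\kappa_j^2)
=\log\prod_{j\ge1}\frac{1+e^{-(2j-1)T}}{1-e^{-(2j-1)T}} .
$$
The reduction of \eqref{kappa} to Legendre's form gives
$T=\pi K'(\mathsf k)/K(\mathsf k)$ with
$$
\mathsf k^2=\frac{(a_*-L_*)(R_*-b_*)}{(b_*-L_*)(R_*-a_*)} .
$$
By Jacobi's product formula for the complementary modulus
\cite[Chapter XXI]{WW}, the product above equals $(1-\mathsf k^2)^{-1/8}$. Its
logarithm is $J_*$.
\end{proof}

\begin{proposition}\label{lim}
In the global scaling, and in the local scaling with good $w$,
$I_\mu(X;Y)\to J_*$.
\end{proposition}

\begin{proof}
Summaries take finitely many values. So by Lemma~\ref{gauss}, $I_\mu(M';M)$
converges to the mutual information of the same summaries of $h$. The supremum of
the latter over all summaries is $J_*$, by Lemma~\ref{can} and because the
summaries generate the two $\sigma$-fields. Since $I_\mu(X;Y)\ge I_\mu(M';M)$, we
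get $\liminf I_\mu(X;Y)\ge J_*$. Lemma~\ref{red} gives
$\limsup I_\mu(X;Y)\le J_*$.
\end{proof}

\subsection{Asymptotic independence and its failure}

We can now prove Theorem~\ref{T2}. In case (ii), Proposition~\ref{lim} and
Lemma~\ref{cond} give
\begin{equation}\label{glob}
I_n(k,l)\to J(a,b).
\end{equation}
Choose summaries whose Gaussian mutual information exceeds $J(a,b)-\epsilon$, and
let $\iota_n^M$ be their log-likelihood ratio under $\PP$. Let $P'$ be the
probability measure with density $e^{\iota_n^M}$ with respect to the product of
the laws of $X$ and $Y$. Then $\iota_n-\iota_n^M=\log(dP_{XY}/dP')$, and for
large $n$
$$
D(P_{XY}\|P')=I_n(k,l)-I(M';M)\le2\epsilon .
$$
Pinsker's inequality, in the form $\E|\log(dP/dP')|\le D+\sqrt{2D}$ with
$D=D(P\|P')$, gives $\E|\iota_n-\iota_n^M|\le2\epsilon+2\sqrt\epsilon$. The same
bound holds for the Gaussian field. The variable $\iota_n^M$ converges in law to
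its Gaussian counterpart, so $\iota_n\to\iota$ in law by Lemma~\ref{can}. Since
$d_n=\E(1-e^{-\iota_n})_+$, this proves (ii).

Both $I_n(k,l)$ and $d_n$ increase with $k$ and $l$. In case (i), add
$\lfloor\eta n\rfloor$ eigenvalues to each group and apply \eqref{glob}. As
$\eta\to0$ we have $a\to L$ or $b\to R$, while $b-a$ stays bounded below. So
$J(a,b)\to0$, and $I_n(k,l)\to0$. Pinsker's inequality gives $d_n\to0$.

In case (iii), remove $\lfloor\eta n\rfloor$ eigenvalues from each group and apply
(ii). As $\eta\to0$ we have $J(a,b)\to\infty$, while
$\Var\iota=\sum\kappa_j^2\le2J(a,b)$. So $\iota\to\infty$ in probability, and
$d_n\to1$. \qed

\section{Studies of neighbouring groups of eigenvalues}

Fix $k$ with $\delta n\le k\le n-\delta n$. Let $\mathcal I(N)$ be the mutual
information under $\hP$ between $(\la_i)_{i\le k}$ and $(\la_j)_{j>k+N}$. It
decreases with $N$. By the chain rule, $\mathcal I(N)-\mathcal I(2N)$ is the
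average over $w$ of $I_\mu(X;Y)$ in the local scaling. So Proposition~\ref{lim}
and the uniform bound in Lemma~\ref{red} give
\begin{equation}\label{step}
\mathcal I(N)-\mathcal I(2N)\to\tfrac18\log2
\end{equation}
along every sequence with $N_0\le N=o(n)$. It remains to control the scales below
$N_0$.

\subsection{Microscopic distances}

\begin{lemma}\label{micro}
$\mathcal I(0)-\mathcal I(N_0)\le C(\log N_0)^3$.
\end{lemma}

\begin{proof}
In this proof lengths are measured in units of $1/n$. Let $G=\la_{k+1}-\la_k$, so
that $G\le CW$. We first show that, under $\hP$,
\begin{equation}\label{gap}
\E|\log G|^3\le C(\log N_0)^3 .
\end{equation}
Condition on the particles with $|i-k|>N_0$. For each remaining label, let
$\la_i^*$ be the point nearest to $\gamma_i$ in the interval between the two
adjacent conditioned particles. With $\eta=N_0^{-4}$, the map
$\la_i\mapsto(1-\eta)\la_i+\eta\la_i^*$ preserves the order and the box. Its
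Jacobian is $(1-\eta)^{2N_0+1}$.

Each of the $O(N_0^2)$ distances between particles with $|i-k|\le2N_0$ is
multiplied by at least $1-\eta$. Each particle moves by at most $\eta W$, so the
other factors of \eqref{law} change the log-density by $O(\eta N_0W\log n)$. The
image of the map therefore has probability $1-o(1)$. On the image $G\ge c\eta$,
because $\la_i^*=\gamma_i$ for $i=k,k+1$. So $\hP(G\ge c\eta)\ge\frac12$. The
survival function of $G$ is log-concave and equals $1$ at zero. Hence
$\hP(G<tc\eta)\le1-2^{-t}\le t$ for $0<t<1$, which proves \eqref{gap}.

Now let $X=(\la_i)_{i\le k}$, $Y=(\la_j)_{k<j\le k+N_0}$ and
$w=(\la_j)_{j>k+N_0}$. We must bound $I(X;Y|w)$. Given $w$, the density of $(X,Y)$
is the product of a function of $x$, a function of $y$, and
$$
\mathbf 1_{x_k<y_{k+1}}\exp\Big(\beta\sum_{i\le k}\Phi_y(x_i)\Big),\qquad
\Phi_y(t)=\sum_j\log(y_j-t).
$$

Take the Whitney partition of the half-plane $\{t<t'\}$ into products of two
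dyadic intervals of a common length $s$, at distance between $s$ and $2s$. Let
$\Gamma$ be the square that contains $(\la_k,\la_{k+1})$. Its side satisfies
$s\le G\le4s$, and for each $s$ there are at most $C(1+W/s)$ possible squares. So
$H(\Gamma)\le C\log N_0$ by \eqref{gap}.

Given $\Gamma$, let $t_0$ be the right end of its first interval. Then
$x_i\le t_0$ and $y_j\ge t_0+s$. Put $B=\log N_0+|\log s|$. Cover
$[t_0-N_0^3,t_0]$ by $O(B)$ intervals of the form
$[t_0+s-2^{v+1}s,\ t_0+s-2^vs]$, $v\geq0$. Rescale one of them to $[-1,1]$ and
expand $\Phi_y$ at its centre. The constant term is $O(N_0B)$, and the coefficient
of order $e\ge1$ is at most $N_03^{-e}$ in absolute value. Let $M$ list, for all
the intervals, the first $C\log N_0$ coefficients rounded to precision
$N_0^{-4}$. Then $(\Gamma,M)$ determines $\Phi_Y$ on $[t_0-N_0^3,t_0]$ up to
$N_0^{-3}$. Given $\Gamma$, the list $M$ takes at most $e^{CB^3}$ values. By
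\eqref{gap},
\begin{equation}\label{ent}
H(\Gamma,M)\le C(\log N_0)^3 .
\end{equation}

Given $(w,\Gamma,M)$, the pair $(X,Y)$ ranges over a product set. For two points
$(x,y)$ and $(\tilde x,\tilde y)$ of this set, consider
$$
\sum_{i\le k}\big[\Phi_y(x_i)-\Phi_{\tilde y}(x_i)-\Phi_y(\tilde x_i)+\Phi_{\tilde y}(\tilde x_i)\big].
$$
The terms with $i>k-N_0^2$ contribute at most $4/N_0$ in absolute value, by the
choice of $M$. For the others we bound the mixed derivative of the logarithm and
use \eqref{box}. They contribute at most
$$
CN_0W\sum_{i\le k-N_0^2}\frac{n\ve_i}{(k-i)^2}\le\frac{CW^2}{N_0}+CN_0Wn^{-3/5}=o(1).
$$
So the conditional density satisfies
$p(x,y)p(\tilde x,\tilde y)\le2p(x,\tilde y)p(\tilde x,y)$. Integrating over
$(\tilde x,\tilde y)$ shows that it is at most twice the product of its marginals.
Thus $I(X;Y|w,\Gamma,M)\le\log2$, and the lemma follows from \eqref{I1} and
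\eqref{ent}.
\end{proof}

\subsection{Derivation of the logarithmic law}

We complete the proof of Theorem~\ref{T1}. It suffices to prove \eqref{main}
along sequences with $k/n\to p$ and $l/n\to q$. If $p+q<1$, this is \eqref{glob}.
Otherwise $m=o(n)$ and
$$
J(\gamma_k,\gamma_{n-l+1})=\frac18\log\frac n{m+1}+O(1).
$$
By Lemma~\ref{cond} we may replace $I_n(k,l)$ by $\mathcal I(m)$.

Let $\epsilon>0$. Since \eqref{step} holds along every admissible sequence, there
is $\eta\in(0,\delta/4)$ such that, for large $n$,
$$
\big|\mathcal I(N)-\mathcal I(2N)-\tfrac18\log2\big|\le\epsilon
\qquad\text{for all }N_0\le N\le\eta n .
$$
Put $m'=\max(m,N_0)$. Sum this estimate over $N=m',2m',4m',\dots$, stopping when
$N$ exceeds $\eta n$. The remaining term is at most
$\mathcal I(\lfloor\eta n\rfloor)$, which is bounded by Proposition~\ref{lim} in
the global scaling. Since $\epsilon$ is arbitrary,
$$
\mathcal I(m')=\Big(\frac18+o(1)\Big)\log\frac n{m'} .
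$$
If $m\ge n^\tau$, then $m'=m$ for large $n$, and \eqref{main} follows.

In the analytic case $\log N_0=O(\log\log n)$. If $m<N_0$, Lemma~\ref{micro}
gives
$$
0\le\mathcal I(m)-\mathcal I(m')\le C(\log\log n)^3 .
$$
Both $\log(n/m')$ and $\log(n/(m+1))$ are then asymptotic to $\log n$. So
\eqref{main} holds for all $m\ge0$. \qed

\begin{thebibliography}{99}
\bibitem{AR} F.~C. Alcaraz and M.~A. Rajabpour, Universal behavior of the Shannon
mutual information of critical quantum chains, Phys. Rev. Lett. 111 (2013), 017201.

\bibitem{BCZ} E. Basor, Y. Chen and L. Zhang, PDEs satisfied by extreme
eigenvalues distributions of GUE and LUE, Random Matrices Theory Appl. 1 (2012),
1150003.

\bibitem{BLS} F. Bekerman, T. Lebl\'e and S. Serfaty, CLT for fluctuations of
$\beta$-ensembles with general potential, Electron. J. Probab. 23 (2018), no. 115.

\bibitem{BDN} P. Bianchi, M. Debbah and J. Najim, Asymptotic independence in the
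spectrum of the Gaussian unitary ensemble, Electron. Commun. Probab. 15 (2010),
376--395.

\bibitem{Bor} F. Bornemann, Asymptotic independence of the extreme eigenvalues of
Gaussian unitary ensemble, J. Math. Phys. 51 (2010), 023514.

\bibitem{BEY0} P. Bourgade, L. Erd\H os and H.-T. Yau, Universality of general
$\beta$-ensembles, Duke Math. J. 163 (2014), 1127--1190.

\bibitem{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, Edge universality of beta
ensembles, Comm. Math. Phys. 332 (2014), 261--353.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central
limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022), 1017--1079.

\bibitem{Bou} J. Boursier, Decay of correlations and thermodynamic limit for the
circular Riesz gas, arXiv:2209.00396.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, On extensions of the Brunn--Minkowski
and Pr\'ekopa--Leindler theorems, including inequalities for log concave
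functions, and with an application to the diffusion equation, J. Funct. Anal. 22
(1976), 366--389.

\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, The one-dimensional log-gas
free energy has a unique minimizer, Comm. Pure Appl. Math. 74 (2021), 615--675.

\bibitem{EY} L. Erd\H os and H.-T. Yau, Gap universality of generalized Wigner and
$\beta$-ensembles, J. Eur. Math. Soc. 17 (2015), 1927--2036.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, Optimal concentration of
information content for log-concave densities, in High Dimensional Probability
VII, Birkh\"auser, 2016, 45--60.

\bibitem{Gus} J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE, Ann.
Inst. H. Poincar\'e Probab. Statist. 41 (2005), 151--178.

\bibitem{HHN} W. Hachem, A. Hardy and J. Najim, Large complex correlated Wishart
matrices: fluctuations and asymptotic independence at the edges, Ann. Probab. 44
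(2016), 2264--2348.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian
matrices, Duke Math. J. 91 (1998), 151--204.

\bibitem{Kno} H. Knothe, Contributions to the theory of convex bodies, Michigan
Math. J. 4 (1957), 39--52.

\bibitem{McC} R.~J. McCann, A convexity principle for interacting gases, Adv.
Math. 128 (1997), 153--179.

\bibitem{Pin} M.~S. Pinsker, Information and Information Stability of Random
Variables and Processes, Holden-Day, 1964.

\bibitem{Ste} J.-M. St\'ephan, Shannon and R\'enyi mutual information in quantum
critical spin chains, Phys. Rev. B 90 (2014), 045424.

\bibitem{WW} E.~T. Whittaker and G.~N. Watson, A Course of Modern Analysis, 4th
ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
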